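\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ass}[2]{\overline{\Delta}_{#1}(#2)}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\im}{Im}

\title{Realizations of multiassociahedra via trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ass{k}{n}$ be the simplicial sphere of sets of relevant diagonals of the $n$-gon without $k+1$ pairwise crossing elements. Crespo Ruiz and Santos proved by computer that $\Ass29$, $\Ass2{10}$ and $\Ass3{10}$ are polytopal and that $\Ass4{13}$ is realizable as a complete simplicial fan. We give a proof that can be checked by hand and enumerates no $k$-triangulations. For the polytopes we test only the minimal non-faces, up to dihedral symmetry. For the fan we count zeros of trigonometric polynomials and estimate one integral. The latter argument also realizes $\Ass5{15}$ and $\Ass6{17}$ as fans.
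\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection*{Introduction}

Label the vertices of a convex $n$-gon by $\Z/n\Z$. An edge (diagonal) is \emph{relevant} if it leaves at least $k$ vertices on each side, and a \emph{$(k+1)$-crossing} is a set of $k+1$ pairwise crossing edges. The sets of relevant edges containing no $(k+1)$-crossing form the \emph{multiassociahedron} $\Ass kn$. Its facets are the \emph{$k$-triangulations}, with their non-relevant edges omitted. Jonsson \cite{Jon} showed that this complex is a sphere and asked whether it is the boundary of a polytope. Knutson and Miller \cite{KM} asked the same for all spherical subword complexes.

The answer is positive for $k=1$, for $n\le 2k+3$ \cite{PS}, and for $\Ass28$, whose dihedrally symmetric realizations were described by Bokowski and Pilaud \cite{BP}. Complete fans were found by Bergeron, Ceballos and Labb\'e \cite{BCL} for $n=2k+4$ and for $\Ass29$ and $\Ass3{11}$, and by Manneville \cite{Man} for $k=2$ and $n\le13$. Crespo Ruiz and Santos then obtained the following result.

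\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item The spheres $\Ass29$, $\Ass2{10}$ and $\Ass3{10}$ are polytopal.
\item The sphere $\Ass4{13}$ is realizable as a complete simplicial fan.
\end{enumerate}
\end{theorem}

They take the rows of a rigidity matrix as rays. A computer then lists the facets ($594$, $4719$, $330$ and $26026$ of them, respectively), tests every flip and, for part (1), solves a linear program. The later approach through bipartite rigidity \cite{Cre} is also computational in these cases. The recent polytopality results \cite{BGS,Li} concern another class of subword complexes, the double root free ones. We know of no earlier proof of Theorem~\ref{thm:main} that avoids the computer, and our aim is to give one. We do not address the obstructions for rigidity matrices that are also proved in \cite{CS}.

\subsection*{Summary of methods and results}

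To realize a sphere as a polytope, it suffices to find a polytope of the right dimension in which the minimal non-faces of the sphere are non-faces (Lemma~\ref{lem:polytope}). In $\Ass kn$ these are the $(k+1)$-crossings. They are far fewer than the facets, and a symmetric construction needs only one from each dihedral orbit.

For $\Ass3{10}$ there are five orbits, and one quadratic inequality excludes them all. For $\Ass2{10}$ there are sixteen, each excluded by one linear identity. These identities are the only substantial arithmetic in the paper, and we list them in full. The sphere $\Ass29$ is a link in $\Ass2{10}$.

Part (2) is the case $k=4$ of the next theorem. The cases $k=5,6$ appear to be new.

\begin{theorem}\label{thm:fan}
For $3\le k\le6$, the sphere $\Ass k{2k+5}$ is realizable as a complete simplicial fan.
\end{theorem}

Here the complement of a facet is an arrangement of five pseudolines, and there are only three of those. We prescribe the linear dependences among the rays to be pairs of trigonometric polynomials. Two of the arrangements are then handled by counting zeros, and the third by an estimate.

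Several ideas come from earlier work. The use of dihedral symmetry follows \cite{BP}. Constructing the fan from its Gale dual, and checking signs on reduced words, is the method of \cite{BCL}; polynomial Gale duals are studied further by Labb\'e \cite{Lab}. Our choice of frequencies was suggested by the rigidity of the regular polygon used in \cite{CS}. Lemma~\ref{lem:polytope} is an elementary relative of Batyrev's test for projectivity by primitive collections \cite{Bat}, and Lemma~\ref{lem:cheb} is Chebyshev's alternation argument.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} states the published facts that we use and proves the criterion for polytopality. Section~\ref{sec:polytopes} proves Theorem~\ref{thm:main}(1), and Section~\ref{sec:fans} proves Theorem~\ref{thm:fan}. These last two sections are independent of each other.

\section{Preliminaries and background}\label{sec:prelim}

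\subsection{Multitriangulations}\label{sec:multi}

\begin{theorem}[\cite{Jon}; see also \cite{KM,Stu}]\label{thm:sphere}
$\Ass kn$ is a simplicial sphere of dimension $k(n-2k-1)-1$.
\end{theorem}

For Section~\ref{sec:fans} we need the description of the facets when $n=2k+5$. Put $\delta=\pi/n$. The relevant edges are $\{i,i+\ell\}$ with $\ell=k+1$, which we call \emph{outer}, or $\ell=k+2$, which we call \emph{inner}. We identify such an edge with its \emph{direction} $(2i+\ell)\delta\in\R/2\pi\Z$. The $2n$ multiples of $\delta$ on the circle are thus alternately outer and inner.

A set $I$ of relevant edges defines a two-sided infinite word in the letters $1,2,3,4$, which stand for the simple transpositions of $S_5$. For each outer $\theta\in I$ write $1$ at the times $\theta+2\pi\Z$ and $4$ at the times $\theta+\pi+2\pi\Z$. For each inner $\theta\in I$ do the same with $2$ and $3$. Simultaneous letters commute, and a shift of time by $\pi$ exchanges each letter $j$ with $5-j$.

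\begin{theorem}[Pilaud--Pocchiola {\cite[Section 3]{PP}}; see also \cite{Stu}]\label{thm:words}
The set $I$ is the complement of a facet of $\Ass k{2k+5}$ if and only if its letters in a time interval $[\theta,\theta+\pi)$ form a reduced word for the longest element of $S_5$.
\end{theorem}

In other words, $I$ is the set of crossings of an arrangement of five pseudolines in the M\"obius strip. There are exactly three such arrangements, dual to the three order types of five points in the plane \cite[Sections 8--9]{Knu}. Explicitly, up to commutations and shifts, the infinite word of $I$ is the continuation of one of
\begin{equation}\label{eq:words}
w_3=1232432123,\qquad w_4=1232143213,\qquad w_5=1324132413.
\end{equation}
We say that $I$, and its facet, have \emph{type} $3$, $4$ or $5$ accordingly. The type is the number of outer edges among the ten edges of $I$.

\subsection{Polytopality}

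\begin{lemma}\label{lem:polytope}
Let $\Delta$ be a simplicial $(D-1)$-sphere with vertex set $V$. Let $W\subset\R^V$ be a linear subspace of dimension at least $D+1$ that contains a strictly positive vector. If the zero set of every nonzero nonnegative vector of $W$ is a face of $\Delta$, then $\Delta$ is polytopal.
\end{lemma}

\begin{proof}
The polytope $P=\{t\in W: t\ge0,\ \sum_e t_e=1\}$ has dimension at least $D$. At each vertex of $P$ at least $\dim P$ coordinates vanish, and by hypothesis at most $D$ do. So $P$ is a simple $D$-polytope, and the zero sets of its points form the boundary complex of its polar. This complex is a $(D-1)$-sphere contained in the $(D-1)$-sphere $\Delta$, so it equals $\Delta$.
\end{proof}

\subsection{Complete fans}

We use the following standard criterion.

\begin{theorem}[{\cite[Corollary 4.5.20]{DRS}}]\label{thm:criterion}
Let $\Delta$ be a simplicial $(D-1)$-sphere, with a vector $v_e\in\R^D$ for each vertex $e$. The cones spanned by the faces of $\Delta$ form a complete simplicial fan realizing $\Delta$ provided that:
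\begin{enumerate}
\item the vectors of each facet are a basis;
\item the cones of any two adjacent facets lie on opposite sides of their common wall;
\item some interior point of a facet cone lies in no other facet cone.
\end{enumerate}
\end{theorem}

For facets $F\cup\{e\}$ and $F\cup\{e'\}$, condition (2) says that the linear dependence supported in $F\cup\{e,e'\}$ has the same sign at $e$ and $e'$.

\section{Polytopes for the decagon}\label{sec:polytopes}

Let $n=10$. Denote the coordinates of the edges $\{i,i+3\}$, $\{i,i+4\}$ and $\{i,i+5\}$ by
\[
a_{2i+3},\qquad b_{2i+4},\qquad c_{2i+5}.
\]
The indices of $a$ and $b$ are taken modulo $20$, and those of $c$ modulo $10$. The dihedral group acts on indices by $j\mapsto j+2$ and $j\mapsto-j$. Let $u_j\in\R^2$ be the unit vector with argument $j\cdot18^\circ$.

\subsection{The case $k=3$}

\begin{proposition}\label{prop:310}
$\Ass3{10}$ is polytopal.
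\end{proposition}

\begin{proof}
Here $D=9$, and the $15$ coordinates are the $b_m$ and the $c_j$. Define $W$ by the five linear equations
\begin{equation}\label{eq:moments}
\sum_m b_mu_m=0,\qquad \sum_m b_m\,u_mu_m^{T}=\sum_j c_j\,u_ju_j^{T}.
\end{equation}
This space has dimension at least $10$, is dihedrally invariant, and contains the vector $b\equiv1$, $c\equiv2$. Suppose that a nonzero nonnegative vector of $W$ vanishes on a $4$-crossing. Taking traces gives $\sum b_m=\sum c_j=:M>0$.

By symmetry, the two vertices not used by the crossing are $0$ and $p$, with $1\le p\le5$. The crossing then consists of the edges $\{i,i+5\}$ for $1\le i<p$ and $\{i+1,i+5\}$ for $p\le i\le4$. Put $x_j=\langle u_j,u_{p+10}\rangle$ and $\eta=(5-p)\,18^\circ$. The remaining coordinates $b_m$ and $c_j$ have
\[
x_m\le r:=\cos(\eta+18^\circ),\qquad |x_j|\ge\cos\eta .
\]
Sum the inequalities $b_m(x_m+1)(x_m-r)\le0$ and use \eqref{eq:moments} to get
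\[
M\cos^2\eta\le\sum_j c_jx_j^2=\sum_m b_mx_m^2\le Mr .
\]
But $r<\cos^2\eta$ in all five cases. For $\eta=0^\circ,18^\circ,\dots,72^\circ$ this reads, after rounding,
\[
0.951<1,\quad 0.809<0.905,\quad 0.588<0.655,\quad 0.309<0.345,\quad 0<0.095 .
\]
This contradiction shows that Lemma~\ref{lem:polytope} applies.
\end{proof}

\subsection{The case $k=2$}

Now $D=10$. Write $\ph=2\cos36^\circ=1.61803\dots$ and $\psi=\ph-1=1/\ph$. Choose freely
\begin{itemize}
\item numbers $a_1,a_3,\dots,a_{19}$ with $\sum_j a_ju_j=0$;
\item a sequence $d_j=A\cos(j\cdot72^\circ)+B\sin(j\cdot72^\circ)$, for odd $j$ modulo $10$;
\item a number $z$.
\end{itemize}
Let $W$ consist of the vectors $(a,b,c)$ given by
\begin{equation}\label{eq:W}
\begin{aligned}
c_j&=d_j+8(a_j+a_{j+10}),\\
b_m&=(-1)^{m/2}z+\ph\, d_{m+5}+25(a_{m-1}+a_{m+1})-5(a_{m-3}+a_{m+3})\\
&\qquad+4(a_{m-5}+a_{m+5})-5(a_{m-7}+a_{m+7}).
\end{aligned}
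\end{equation}
This space has dimension $8+2+1=11$ and is dihedrally invariant. Taking $a\equiv1$, $d=0$, $z=0$ gives a strictly positive vector in it.

\begin{lemma}\label{lem:table}
For every $3$-crossing $C$ there is an identity
\[
S:=\sum_m g_mb_m+\sum_j\sigma_jc_j=\sum_j h_ja_j,
\]
valid on $W$, such that $g_m\ge0$, $\sigma_j\ge0$ and $h_j<0$ for all edges outside $C$.
\end{lemma}

\begin{proof}
A $3$-crossing is determined by its six endpoints. Its orbit is therefore given by the cyclic sequence of gaps between them, up to reversal. There are sixteen such sequences of six positive integers with sum $10$. Table~\ref{tab:S} gives a crossing $C$ and a form $S$ for each, and negative coefficients of $S$ occur only on $C$.

Substitute \eqref{eq:W} into $S$. The variable $z$ cancels because $\sum_m(-1)^{m/2}g_m=0$ in every row. The coefficient of $d_j$ is $e_j=\sigma_j+\ph(g_{j-5}+g_{j+5})$, and every row satisfies
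\[
e_3-e_7=\ph(e_1-e_9),\qquad 2e_5+\psi(e_1+e_9)=\ph(e_3+e_7),
\]
as one checks using $\ph^2=\ph+1$. These two equations say that $B$ and $A$ cancel. So $S$ is a linear form in the $a_j$ alone.

To this form we may add $\sum_jL_ja_j=0$, where $L_j$ is the value at $u_j$ of any linear functional. Such values are given by
\[
(L_1,L_3,L_5,L_7,L_9)=\bigl(\lambda,\ \ph\lambda+\mu,\ \ph(\lambda+\mu),\ \lambda+\ph\mu,\ \mu\bigr),\qquad L_{j+10}=-L_j,
\]
for arbitrary $\lambda,\mu$. The result is
\begin{align*}
h_j={}&25(g_{j-1}+g_{j+1})-5(g_{j-3}+g_{j+3})+4(g_{j-5}+g_{j+5})\\
&-5(g_{j-7}+g_{j+7})+8\sigma_j+L_j .
\end{align*}
Table~\ref{tab:h} lists these numbers for the $\lambda,\mu$ of Table~\ref{tab:S}. All those outside $C$ are negative.
\end{proof}

\begin{table}[htbp]
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|c|l|l|c}
 & gaps & $C$ & $S$ & $\lambda,\ \mu$\\ \hline
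1&111115&$a_3,a_5,a_7$&$b_4+b_6+\psi(c_3+c_7)$&$\frac12,\ \frac12$\\
2&111124&$a_3,a_5,b_8$&$4b_4+b_6-3b_8+4\psi c_3+(4\ph-1)c_7$&$0,\ 15$\\
3&111214&$a_3,b_6,b_8$&$b_{14}-6b_6-5b_8+(2\ph+1)c_5+(2\ph+7)c_7$&$0,\ 54$\\
4&112114&$b_0,b_2,b_{18}$&$b_8+b_{12}-16b_0-7(b_2+b_{18})+(4\ph+10)(c_1+c_9)$&$190,\,-190$\\
5&111133&$a_1,a_{19},c_5$&$2b_0+b_6+b_{14}-(2\ph+1)c_5$&$20,\,-20$\\
6&111313&$a_5,c_1,c_9$&$b_0+b_{10}-(2\ph+2)(c_1+c_9)$&$3,\ 3$\\
7&113113&$c_3,c_5,c_7$&$b_4+b_6-4(c_3+c_7)-(4\ph+1)c_5$&$0,\ 0$\\
8&111223&$a_3,b_6,c_9$&$b_{10}+b_{14}+b_{18}-3b_6+3c_5-(4\ph+1)c_9$&$19,\ 12$\\
9&112123&$b_4,b_6,c_9$&$b_{14}+4b_{18}-8b_4-13b_6+(4\ph+13)c_5-(6\ph+4)c_9$&$30,\ 70$\\
10&121123&$b_4,b_6,b_{10}$&$b_{18}-5b_4-4b_6-2b_{10}+(3\ph+4)c_5+\psi c_9$&$-5,\ 43$\\
11&111232&$a_5,b_2,b_8$&$-b_2-b_8+\ph(c_3+c_7)$&$6,\ 6$\\
12&112213&$b_4,c_7,c_9$&$2b_8+b_{16}+2b_{18}-b_4-(3\ph+4)c_7-(2\ph+3)c_9$&$5,\ 5$\\
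13&121213&$b_2,b_8,c_5$&$3(b_{14}+b_{16})-5(b_2+b_8)-(5\ph+8)c_5$&$23,\ 23$\\
14&112222&$b_2,b_{18},c_5$&$3(b_6+b_{14})+2b_{10}-4(b_2+b_{18})-(6\ph+7)c_5$&$75,\,-75$\\
15&121222&$b_0,c_3,c_7$&$b_8+b_{12}-2b_0-(\ph+2)(c_3+c_7)$&$22,\,-22$\\
16&122122&$c_1,c_5,c_9$&$b_0+b_{10}-2\ph(c_1+c_9)-2\psi c_5$&$0,\ 0$
\end{tabular}
\medskip
\caption{One form $S$ for each orbit of $3$-crossings of the decagon.}
\label{tab:S}
\end{table}

\begin{table}[htbp]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrrrrrrrrr}
 &$j=1$&3&5&7&9&11&13&15&17&19\\ \hline
1&0.5&$*$&$*$&$*$&0.5&1.5&1.4&1.6&1.4&1.5\\
2&1&$*$&$*$&2.0&49&1&12.2&9.3&0.5&4\\
3&4&$*$&3.7&110.7&37&4&19&3.5&10.5&20\\
4&223.2&1.6&4&36.4&3.2&3.2&36.4&4&1.6&223.2\\
5&$*$&2.6&0.9&2.4&21&21&2.4&0.9&2.6&$*$\\
6&13.9&2.1&$*$&2.1&13.9&19.9&17.9&1.7&17.9&19.9\\
7&1&12&9.8&12&1&1&37&59.8&37&1\\
8&3&$*$&1.8&46.6&3.8&16&3.7&2.2&23.4&27.8\\
9&7&0.5&227.4&146.7&2.7&67&12.5&1.0&8.3&42.7\\
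10&1&56.1&105.7&0.4&2.1&41&0.9&3.7&4.6&13.1\\
11&14&0.3&$*$&0.3&14&1&6.8&9.4&6.8&1\\
12&6&0.9&28.8&2.7&3.9&16&2.1&11.2&3.9&13.9\\
13&80&99.8&4.3&99.8&80&1&20.2&3.2&20.2&1\\
14&8&94.6&10.7&12.4&8&8&12.4&10.7&94.6&8\\
15&33&1.3&18&3.5&2&2&3.5&18&1.3&33\\
16&0.9&10&1.9&10&0.9&0.9&10&1.9&10&0.9
\end{tabular}
\medskip
\caption{The numbers $-h_j$, rounded to one decimal. A star marks an edge of $C$, where the sign does not matter.}
\label{tab:h}
\end{table}

\begin{proposition}\label{prop:210}
$\Ass2{10}$ is polytopal.
\end{proposition}

\begin{proof}
Suppose that a nonnegative vector of $W$ vanishes on a $3$-crossing. In the identity of Lemma~\ref{lem:table} we have $0\le S=\sum h_ja_j\le0$, which forces $a=0$. Then $d=c$ is nonnegative and has sum zero, so $d=0$. Finally $b_m=(-1)^{m/2}z\ge0$ for all $m$, so $z=0$. The vector is zero, and Lemma~\ref{lem:polytope} applies.
\end{proof}

The remaining case is an instance of the monotonicity observed in \cite[Lemma 2.3]{CS}. We include the short argument.

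\begin{corollary}\label{cor:29}
$\Ass29$ is polytopal.
\end{corollary}

\begin{proof}
Regard the nonagon as the decagon without the vertex $0$. A $3$-crossing containing $\{8,1\}$ or $\{9,2\}$ must have another edge ending at $0$. Hence $\Ass29$ is contained in the link of the face $\{\{8,1\},\{9,2\}\}$ of $\Ass2{10}$. This link is a polytopal $7$-sphere and $\Ass29$ is a $7$-sphere, so they are equal.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(1).

\section{Fans for $n=2k+5$}\label{sec:fans}

In this section $3\le k\le6$, so that $11\le n\le17$, and we use the notation of Section~\ref{sec:multi}. All trigonometric polynomials are real, and $\hat f(2)$ is the coefficient of $e^{2i\theta}$ in $f$. Recall that a nonzero trigonometric polynomial of degree at most $r$ has at most $2r$ zeros on the circle. Consider the $10$-dimensional space
\[
E=\{(f,g):\ \deg f\le2,\quad \deg g\le3,\quad \hat f(2)+\hat g(2)=0\}.
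\]
Evaluating $f$ at the outer directions and $g$ at the inner ones embeds $E$ in $\R^{2n}$. Let $v_e$ be the image of the coordinate vector of the edge $e$ in $\R^{2n}/E$. This quotient has dimension $4k=k(n-2k-1)$, and $E$ is the space of linear dependences among the $v_e$. We verify the three conditions of Theorem~\ref{thm:criterion} for these vectors.

\subsection{Some results on trigonometric polynomials}

For real tuples $\alpha=(\alpha_1,\dots,\alpha_4)$ and $\beta=(\beta_1,\dots,\beta_6)$ put
\begin{gather*}
R_\alpha(\theta)=\prod_{j}\sin\frac{\theta-\alpha_j}2,\qquad
P_\beta(\theta)=\prod_{j}\sin\frac{\theta-\beta_j}2,\\
\omega(\alpha,\beta)=e^{i(\sum\alpha_j-\sum\beta_j)/2}\sum_je^{i\beta_j}.
\end{gather*}
Expanding the products gives
\[
\hat R_\alpha(2)=\tfrac1{16}e^{-i\sum\alpha_j/2},\qquad
\hat P_\beta(2)=\tfrac1{64}e^{-i\sum\beta_j/2}\sum_je^{i\beta_j}.
\]
Thus, for real $c$,
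\begin{equation}\label{eq:member}
(cR_\alpha,P_\beta)\in E\iff c=-\omega(\alpha,\beta)/4 .
\end{equation}

Call five points of the circle a \emph{pentagram} if they alternate with their five antipodes. Each word in \eqref{eq:words} has a subword $23232$ or $32323$. So the inner edges in the complement of any facet contain a pentagram.

\begin{lemma}\label{lem:cheb}\leavevmode
\begin{enumerate}
\item Let $\deg g\le3$ and $\hat g(2)=0$. If $g\ge0$ on some pentagram and $g\le0$ on some pentagram, then $g=0$.
\item Every pentagram $Z$ satisfies $\bigl|\sum_{\theta\in Z}e^{i\theta}\bigr|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=\kappa+h$, with $\kappa$ constant and $h(\theta+\pi)=-h(\theta)$. Changing sign if necessary, assume $\kappa\ge0$. Let $g\le0$ on the pentagram $Z$, rotated so as to avoid $\pm\pi/2$. Then $h\le0$ on $Z$ and $h\ge0$ on $Z+\pi$. On $(-\pi/2,\pi/2)$ we have $h=\cos^3\theta\cdot p(\tan\theta)$ with $\deg p\le 3$. The polynomial $p$ weakly alternates in sign at five points, so it is zero. Hence $h=0$, and then $\kappa=0$.

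(2) If the sum had modulus $1$, a suitable sixth root would give a polynomial $P_\beta$ that vanishes on $Z$ and has $\hat P_\beta(2)=0$. This contradicts (1). Pentagrams form a connected family, and the sum is $0$ for the regular one.
\end{proof}

\subsection{Facets are bases}

A \emph{placement} of type $r$ assigns real times to the letters of the infinite continuation of $w_r$, subject to two rules. Corresponding letters of consecutive half-periods are $\pi$ apart, and noncommuting letters occur in their given order, at least $\delta$ apart. The placements of each type form a convex set. By Theorem~\ref{thm:words}, complements of facets are the placements in which the letters $1$ occur at outer directions and the letters $2$ at inner directions. For a general placement we still call the times of these letters its outer and inner directions.

Name the times of the ten letters of $w_4$, in order,
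\[
\alpha_1,\ x_1,\ x_2,\ x_3,\ \alpha_2,\ \alpha_4-\pi,\ x_4,\ x_5,\ \alpha_3,\ x_6 .
\]
A placement of type $4$ then has outer directions $\alpha=(\alpha_1,\dots,\alpha_4)$ and inner directions $\beta=(x_1,x_3,x_5,x_2+\pi,x_4+\pi,x_6+\pi)$. They satisfy
\begin{equation}\label{eq:type4}
\begin{gathered}
x_6-\pi<\alpha_1<x_1<x_2<\dots<x_6,\\
x_3<\alpha_2<x_5<\alpha_3<x_2+\pi<\alpha_4<x_4+\pi,
\end{gathered}
\end{equation}
with a margin of at least $\delta$ in each inequality. The following estimate is the only place where $k\le6$ is needed.

\begin{lemma}\label{lem:estimate}
Every placement of type $4$ has $\im\omega(\alpha,\beta)>0$.
\end{lemma}

\begin{proof}
Let $X=[x_1,x_2]\cup[x_3,x_4]\cup[x_5,x_6]$ and $m=(\sum x_j-\sum\alpha_j)/2$. Since $\sum e^{i\beta_j}=-i\int_Xe^{ix}dx$ and $\sum\beta_j=\sum x_j+3\pi$, we have
\[
\im\omega=J(m):=\int_X\sin(x-m)\,dx .
\]
Adding the bounds on the $\alpha_j$ in \eqref{eq:type4} gives
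\[
m_-:=\frac{x_3+x_6}2+2\delta-\pi\ \le\ m\ \le\ m_+:=\frac{x_1+x_4}2-2\delta .
\]
As $J$ is a sinusoid and $m_+-m_-<\pi$, it suffices to show that $J(m_+)>0$ and $J(m_-)>0$. We use only that $x_{j+1}-x_j\ge\delta$ and $x_6-x_1\le\pi-2\delta$. The reflection $x\mapsto-x$ preserves these conditions and exchanges the two claims, so we prove the first.

Put $y=x-m_+$ and $u=m_+-x_1>-2\delta$. In the coordinate $y$, the point $x_1$ is at $-u$, the point $x_4$ is at $u+4\delta$, and $x_6$ is at most at $\pi-u-2\delta$. If $u\le0$, the integrand is positive almost everywhere on $X$.

Suppose $u>0$. From $x_6\ge x_4+2\delta$ we get $u\le\pi/2-4\delta$. The part of $X$ with $y<0$ contributes at least $\cos u-1$, and the integrand is nonnegative on the rest. The interval $[x_4-\delta,x_4]$ contributes $\cos(u+3\delta)-\cos(u+4\delta)$. The interval $[x_6-\delta,x_6]$ lies in the range $u+2\delta\le y\le\pi-u-2\delta$, so it contributes at least $\cos(u+2\delta)-\cos(u+3\delta)$. Altogether
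\[
J(m_+)\ge\cos u-1+2\sin\delta\,\sin(u+3\delta).
\]
The right side is concave on $[0,\pi/2-4\delta]$ and positive at $0$. At the other end it equals
\[
\sin2\delta+\sin4\delta-1\ge\sin\tfrac{2\pi}{17}+\sin\tfrac{4\pi}{17}-1>0.36+0.67-1>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:basis}
No nonzero $(f,g)\in E$ vanishes at all ten directions of a placement. In particular, the vectors of each facet are a basis.
\end{proposition}

\begin{proof}
In type $3$, $g$ has seven zeros, so $g=0$. Then $f$ has degree at most $1$ and three zeros, so $f=0$. In type $5$, $f$ has five zeros, so $f=0$. Then $\hat g(2)=0$, and $g=0$ by Lemma~\ref{lem:cheb}.

In type $4$, if $g=0$ then $f=0$ as in type $3$. Otherwise $(f,g)$ is a multiple of some $(cR_\alpha,P_\beta)$. By \eqref{eq:member} $\omega(\alpha,\beta)$ is then real, contrary to Lemma~\ref{lem:estimate}.
\end{proof}

\subsection{Adjacent cones lie on opposite sides}

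Orient the sphere $\Ass kn$. For a facet $F$, let $\varepsilon(F)$ be the sign of the determinant of its vectors, listed in a positively oriented order. Two adjacent cones lie on opposite sides of their wall exactly when they have the same $\varepsilon$. So condition (2) of Theorem~\ref{thm:criterion} follows from the next statement.

\begin{proposition}\label{prop:sign}
The sign $\varepsilon$ is the same for all facets.
\end{proposition}

\begin{proof}
\emph{Facets of the same type.} A \emph{slide} delays one direction in the complement of a facet by $2\delta$, provided that the result is still a placement. By convexity all intermediate positions are placements too. By Proposition~\ref{prop:basis}, a nonzero element of $E$ vanishing at the nine fixed directions does not vanish at the moving one. Its sign there is constant, so slides preserve $\varepsilon$.

Let $\tau\ne\tau'$ be the placements of two facets of the same type. Adding a multiple of $2\pi$ to $\tau'$, assume that $\tau\le\tau'$. Take a letter $p$ with $\tau(p)<\tau'(p)$. If $p$ cannot slide, some letter $q$ not commuting with $p$ has $\tau(q)=\tau(p)+\delta$, and then also $\tau(q)<\tau'(q)$. This cannot continue forever, since a half-period has $n>10$ time steps and only ten letters. Hence some slide brings $\tau$ closer to $\tau'$. It follows that $\varepsilon$ depends only on the type.

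\emph{Facets of different types.} Measure angles from an outer direction, and consider the facet of type $4$ given by
\[
(x_1,\dots,x_6)=(\delta,2\delta,3\delta,4\delta,5\delta,8\delta),\qquad \alpha=(0,\,4\delta,\,6\delta,\,\pi+3\delta).
\]
By Lemma~\ref{lem:estimate}, $\arg\omega(\alpha,\beta)\in(0,\pi)$. We check one flip to each of the other types.

Replacing the outer direction $\alpha_2$ by the inner direction $7\delta$ gives the word $w_3$. To find the dependence of this flip, decrease $\alpha_2$ continuously by $2\pi$. The argument of $\omega$ drops by $\pi$, so $\omega$ is a positive real number at some value $t\in(\alpha_2-2\pi,\alpha_2)$. Let $\alpha'=(\alpha_1,t,\alpha_3,\alpha_4)$. By \eqref{eq:member}, the dependence is $(cR_{\alpha'},P_\beta)$ with $c<0$. The product $R_{\alpha'}(\alpha_2)$ has exactly two negative factors, and $P_\beta(7\delta)$ has exactly three. So the dependence is negative at both exchanged edges.

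Replacing the inner direction $x_1$ by the outer direction $\pi+5\delta$ gives the word $w_5$. The other five inner directions form a pentagram $Z$. As a function of $t=\beta_1$, the number $\omega$ is a nonzero constant times
\[
e^{it/2}\Bigl(1+e^{-it}\sum_{\theta\in Z}e^{i\theta}\Bigr).
\]
By Lemma~\ref{lem:cheb}(2), the second factor stays in the right half-plane. So the argument of $\omega$ again drops by $\pi$ when $t$ decreases by $2\pi$, and $\omega$ is a positive real number at some $t\in(x_1-2\pi,x_1)$. With $\beta'=(t,\beta_2,\dots,\beta_6)$, the dependence is $(cR_\alpha,P_{\beta'})$ with $c<0$. The product $R_\alpha(\pi+5\delta)$ has no negative factor, and $P_{\beta'}(x_1)$ has exactly five. Again the dependence is negative at both exchanged edges.

Thus the three types have the same sign.
\end{proof}

\subsection{A point covered only once}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
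Only condition (3) of Theorem~\ref{thm:criterion} remains. Fix a facet $F_0$ of type $5$. Let $Z$ be the pentagram of inner edges outside $F_0$, and let $G\subset F_0$ be the set of all other inner edges. Put $v=\sum_{e\in G}v_e$.

We claim that every facet $F$ whose cone contains $v$ must contain $G$. Write $v=\sum y_ev_e$ with $y\ge0$ supported in $F$. Then $y-\mathbf 1_G$ is an element $(f,g)$ of $E$, and $f=y\ge0$ on the outer edges. If $f\ne0$, it is positive on at least $n-4=2k+1$ of them. The set $\{f>0\}$ consists of at most two arcs, so $f$ is positive on $k+1$ consecutive outer edges. These form a $(k+1)$-crossing in $F$, which is impossible.

Hence $f=0$ and $\hat g(2)=0$. Now $g\ge0$ on $Z$, while $g\le0$ on the inner edges outside $F$, which contain a pentagram. Lemma~\ref{lem:cheb} gives $g=0$. Thus $y=\mathbf 1_G$, and the claim follows.

Choose an interior point of the cone of $F_0$ so close to $v$ that it lies only in facet cones containing $v$. Suppose that it lies in the cone of $F$. By the claim $F\supset G$, so $F$ has type $5$ and its missing inner edges are $Z$. In type $5$ the outer and inner directions alternate. So each of the five open arcs determined by $Z$ contains an outer edge missing from $F_0$ and an outer edge missing from $F$.

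The two nonnegative expressions of our point differ by some $(f,g)\in E$. Here $g$ vanishes on $Z$, and each of the five arcs contains a point with $f\le0$ and a point with $f\ge0$. Then $f$ has five zeros, so $f=0$, and $g=0$ by Lemma~\ref{lem:cheb}. The two expressions coincide, and therefore $F=F_0$.
\end{proof}

The case $k=4$ is Theorem~\ref{thm:main}(2).

\begin{thebibliography}{99}

\bibitem{Bat} V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{BCL} N.~Bergeron, C.~Ceballos and J.-P. Labb\'e, \emph{Fan realizations of type $A$ subword complexes and multi-associahedra of rank $3$}, Discrete Comput. Geom. \textbf{54} (2015), 195--231.

\bibitem{BP} J.~Bokowski and V.~Pilaud, \emph{On symmetric realizations of the simplicial complex of $3$-crossing-free sets of diagonals of the octagon}, Proc. 21st Canadian Conference on Computational Geometry, 2009.

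\bibitem{BGS} L.~Bossinger, M.~Gorsky and J.~Simental, \emph{Torus actions on compactified braid varieties and polytopality of subword complexes}, arXiv:2609.12414.

\bibitem{Cre} L.~Crespo Ruiz, \emph{Realizations of multiassociahedra via bipartite rigidity}, arXiv:2303.15776.

\bibitem{CS} L.~Crespo Ruiz and F.~Santos, \emph{Realizations of multiassociahedra via rigidity}, arXiv:2212.14265.

\bibitem{DRS} J.~A. De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{Jon} J.~Jonsson, \emph{Generalized triangulations of the $n$-gon}, manuscript, 2003. See also \emph{Generalized triangulations and diagonal-free subsets of stack polyominoes}, J. Combin. Theory Ser. A \textbf{112} (2005), 117--142.

\bibitem{Knu} D.~E. Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

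\bibitem{Lab} J.-P. Labb\'e, \emph{Combinatorial foundations for geometric realizations of subword complexes of Coxeter groups}, arXiv:2003.02753.

\bibitem{Li} Z.~Li, \emph{Polytopal realization of double root free subword complexes}, arXiv:2611.18518.

\bibitem{Man} T.~Manneville, \emph{Fan realizations for some $2$-associahedra}, arXiv:1608.08491.

\bibitem{PP} V.~Pilaud and M.~Pocchiola, \emph{Multitriangulations, pseudotriangulations and primitive sorting networks}, Discrete Comput. Geom. \textbf{48} (2012), 142--191.

\bibitem{PS} V.~Pilaud and F.~Santos, \emph{Multitriangulations as complexes of star polygons}, Discrete Comput. Geom. \textbf{41} (2009), 284--317.

\bibitem{Stu} C.~Stump, \emph{A new perspective on $k$-triangulations}, J. Combin. Theory Ser. A \textbf{118} (2011), 1794--1800.

\end{thebibliography}

\end{document}
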